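\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\bo}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K_{n,p}}
\newcommand{\W}{\dot W^{1,p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}[1]{\|#1\|_{\partial}}

\title[Affine trace inequalities]{Sharp affine $L^p$ Sobolev trace inequalities stronger than the Euclidean one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, Secondary 52A40}
\keywords{Affine Sobolev inequalities, Sobolev trace inequality, $L_p$ zonoids, stability}

\begin{document}

\begin{abstract}
For every $1<p<n$ we prove a sharp Sobolev trace inequality that is invariant under all affine maps of the half-space and is stronger than the sharp Euclidean trace inequality. The known affine trace inequalities have the latter property only for $p=2$. We find all extremal functions. We also determine the best possible bound for the trace in terms of the section volumes of the $L_p$ polar projection body, and we prove a stability estimate and an asymmetric refinement.
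\end{abstract}

\maketitle

\section{Introduction and statements}

Let $n\ge2$ and $1<p<n$. Points of $\R^n_+=(0,\infty)\times\R^{n-1}$ are written $y=(t,x)$, and $\W$ is the space of $f\in L^{np/(n-p)}(\R^n_+)$ with $\nabla f\in L^p(\R^n_+)$. Three exponents will appear throughout:
\[
\alpha=\frac{n-1}{p-1},\qquad \beta=\alpha-1=\frac{n-p}{p-1},\qquad N=p\alpha=n+\beta .
\]
With $p_*=p(n-1)/(n-p)$ and $\tr f=\|f(0,\cdot)\|_{L^{p_*}(\R^{n-1})}$, the sharp Sobolev trace inequality reads
\begin{equation}\label{euc}
\tr f^p\le \K\|\nabla f\|_p^p,\qquad \K=\beta^{1-p}\left(\frac{\Gamma(N/2)}{\pi^{(n-1)/2}\,\Gamma(\alpha/2)}\right)^{1/\alpha}.
\end{equation}
It is due to Escobar \cite{Es} and Beckner \cite{Be} for $p=2$, and to Nazaret \cite{Na} for all $p$ and all norms. The extremal functions were classified by Maggi and Neumayer \cite{MN} and, for general norms, by Nguyen \cite{Ng}. Sharp gradient stability was recently proved by Ma, Zhang and Zhou \cite{MZZ}.

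On the whole space, the affine Sobolev inequality of Zhang \cite{Z} and of Lutwak, Yang and Zhang \cite{LYZ2} strengthens the Euclidean one for every $p$. Using the method of \cite{HJM}, De N\'apoli, Haddad, Jim\'enez and Montenegro \cite{DHJM} obtained the sharp affine trace inequality
\begin{equation}\label{dhjm}
\tr f^p\le p\,\mathcal A_{n,p}\,\E_p(f)^{p-1}\|\partial_tf\|_p .
\end{equation}
Here $\E_p(f)$ is the multiple of $(\int_{\s^{n-2}}\|\nabla_{(0,\omega)} f\|_p^{1-n}d\omega)^{1/(1-n)}$ that agrees, for functions radial in $x$, with the $L^p$ norm of the gradient $\tilde\nabla f$ in $x$. Nguyen \cite{Ng} replaced $\|\partial_tf\|_p$ by $\min_v\|\partial_tf+\ip v{\tilde\nabla f}\|_p$, which makes the inequality invariant under shears, and found all cases of equality. For $p=2$ these inequalities imply \eqref{euc}. For $p\ne2$ they do not, because their extremal functions are different; see \cite[Section 5]{DHJM} and \cite[Section 1]{Ng}.

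In this paper we obtain an affine trace inequality that implies \eqref{euc} for every $p$. We then place it, together with \eqref{dhjm} and Nguyen's inequality, in a family which is best possible.

We need some notation. A \emph{body} is an origin-symmetric convex body $L\subset\R^n$, with norm $\|\cdot\|_L$ and support function $h_L$. We write $\xi=(\xi_1,\xi')$ and call $\xi$ horizontal if $\xi_1=0$. A body \emph{of revolution} is one invariant under $O(n-1)$ acting on $\xi'$. The Schwarz symmetral $L^\star$ is the body of revolution whose sections $\{\xi_1=\mathrm{const}\}$ have the same volumes as those of $L$. For $f\in\W\setminus\{0\}$, the norm $\|\xi\|_f=\|\nabla_\xi f\|_{L^p(\R^n_+)}$ has unit ball $L_f$, the $L_p$ polar projection body of $f$.

Let $G$ be the group of linear maps
\begin{equation}\label{G}
A(t,x)=(at,Bx+tv),\qquad a>0,\quad B\in \operatorname{GL}_{n-1},\quad v\in\R^{n-1}.
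\end{equation}
Together with horizontal translations, it generates all affine maps of $\R^n_+$ onto itself. We call $A$ \emph{unimodular} if $a=|\det B|=1$, and we write $A\in G_0$ if $v=0$ and $|\det B|=1$.

Let $\mu$ and $\tau$ be the probability measures on $\s^{n-1}$ and $(-1,1)$ with densities proportional to $|\xi_1|^\beta$ and $(1-s^2)^{\beta/2-1}$. Our energy is
\[
\E(L)=\left(\int_{\s^{n-1}}Q_L^{-\alpha}\,d\mu\right)^{-1/N},\qquad
Q_L(\xi)=c_{n,p}\int_{-1}^1\|(s\xi_1,\xi')\|_L^p\,d\tau(s),
\]
where $c_{n,p}=\sqrt\pi\,\Gamma(\frac{N+p}2)/(\Gamma(\frac{p+1}2)\Gamma(\frac N2))$. It imitates the affine energy of \cite{LYZ2} in the dimension $N$, which need not be an integer.

\begin{theorem}\label{t1}
For every nonzero $f\in\W$,
\begin{equation}\label{main}
\tr f^p\le\K\,\E(L_f^\star)^p\le\K\,\E(L_f)^p\le\K\|\nabla f\|_p^p .
\end{equation}
The first inequality is invariant under all affine maps of $\R^n_+$ onto itself. It is an equality if and only if
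\[
f(t,x)=\pm\left((at+\delta)^2+|B(x-x_0)+tv|^2\right)^{-\frac{n-p}{2(p-1)}}
\]
with $a,\delta>0$, $x_0,v\in\R^{n-1}$ and $B\in\operatorname{GL}_{n-1}$. Moreover, $\tr f^p=\K\E(L_f)^p$ if and only if $f$ has this form with $v=0$.
\end{theorem}

For $p=2$, the bound by $\E(L_f)$ is \eqref{dhjm} and the bound by $\E(L_f^\star)$ is Nguyen's. To state the general family, define for a body $K$ and a measure $\sigma$
\[
V(K)=\frac N2\int_K|y_1|^\beta dy,\qquad h_{Z_\sigma}(\theta)^p=\int|\ip\theta\xi|^p\,d\sigma(\xi).
\]
A \emph{$K$-bubble} is a function $c\|y+e\|_K^{-\beta}$ with $c\ne0$ and $e\in\R^n_+$.

\begin{theorem}\label{t2}
Let $\sigma$ be a finite $O(n-1)$-invariant measure whose support lies in $\s^{n-1}$ and spans $\R^n$. For every nonzero $f\in\W$,
\begin{equation}\label{family}
\tr f^p\le\beta^{1-p}\,V(Z_\sigma)^{-1/\alpha}\int\|\xi\|^p_{L_f^\star}\,d\sigma(\xi),
\end{equation}
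with equality if and only if $f\circ A$ is a $Z_\sigma$-bubble for some unimodular $A$.

This family is complete in the following sense. Suppose that $F$ is nonincreasing under inclusion and that $\tr f^p\le F(L_f^\star)$ for all $f$. Then for each $f$ there is a $\sigma$ for which the right-hand side of \eqref{family} is at most $F(L_f^\star)$.
\end{theorem}

Inequality \eqref{dhjm} and Nguyen's improvement come from the measures carried by the equator and a pole; see Section \ref{sec:comments}. Next we treat the most literal analogue of \cite{LYZ2}, which has no average in $s$. Its last assertion explains why that average is present in Theorem \ref{t1}.

\begin{theorem}\label{t3}
The best constant in
\[
\tr f\le C\left(\int_{\R^{n-1}}\|\partial_tf+\ip v{\tilde\nabla f}\|_p^{-N}dv\right)^{-1/N}
\]
is finite and is attained by a $K$-bubble $U$, with $K$ a body of revolution. The extremal functions are exactly the functions $c\,U\circ A$, with $c\neq0$ and $A$ an affine map of $\R^n_+$ onto itself. If $p$ is not an even integer, the extremal functions of \eqref{euc} are not among them.
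\end{theorem}

The deficit for $\E(L_f)$ is comparable to the Euclidean deficit in the best position.

\begin{theorem}\label{t4}
There is $c=c(n,p)>0$ with the following property. If $f\in\W$ is nonzero and $g=f\circ A$ minimizes $\|\nabla g\|_p$ over $A\in G_0$, then
\begin{equation}\label{deficit}
\K\,\E(L_f)^p-\tr f^p\ \ge\ c\left(\K\|\nabla g\|_p^p-\tr g^p\right).
\end{equation}
Consequently, for $n\ge3$, with the infimum taken over the extremal functions of \eqref{euc},
\begin{equation}\label{stab}
1-\frac{\tr f^p}{\K\,\E(L_f)^p}\ \ge\ c\,\inf_U\left(\frac{\|\nabla(g-U)\|_p}{\|\nabla g\|_p}\right)^{\max\{2,p\}}.
\end{equation}
\end{theorem}

Finally, an asymmetric version in the spirit of Haberl and Schuster \cite{HS} improves \eqref{dhjm} and Nguyen's inequality even for $p=2$. The definitions of $L^\star$ and $\E(L)$ are kept, with $\|\cdot\|_L$ now a gauge.

\begin{theorem}\label{t5}
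Let $f\in C_c^\infty(\R^n)$ be nonzero on $\R^n_+$, and let $L_f^-=\{\xi:2\int_{\R^n_+}(\nabla_\xi|f|)_-^p\,dy\le1\}$. Then
\[
\tr f^p\le\K\,\E((L_f^-)^\star)^p\le\K\,\E(L_f^\star)^p ,
\]
and the ratio of the two energies can be arbitrarily small.
\end{theorem}

As in \cite{HJM,DHJM}, we apply Nazaret's inequality with a norm adapted to $f$. Optimizing over the norm is an idea of Lutwak, Yang and Zhang \cite{LYZ3}. Horizontal directions are handled by a version of the shadow system argument of Campi and Gronchi \cite{CG}. The weight $|y_1|^\beta$ rules out symmetrization in any other direction, and we replace it by a one-dimensional transport argument modelled on \cite{Mc,CNV}. The variance term and the spectral gap in the proof of Theorem \ref{t4} have counterparts in the work of Fan, Li and Zhang \cite{FLZ} and of Frank, Li and Yang \cite{FLY} on the whole space. Here we perturb the norm instead of the function, so that \cite{MZZ} can be used as it stands.

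Section \ref{sec:prelim} collects the background, and Section \ref{sec:lem} contains the three lemmas on which the paper rests. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:proof2}. Section \ref{sec:comments} recovers the earlier inequalities and lists what remains open. Two computations are deferred to the appendix.

\section{Preliminaries on convex bodies}\label{sec:prelim}

We refer to \cite{Sch} for general facts. Let $\bo$ be the Euclidean unit ball and $p'=p/(p-1)$. Polar coordinates give
\begin{equation}\label{V}
V(K)=\int_{\R^{n-1}}\|(1,v)\|_K^{-N}dv=V(\bo)\int_{\s^{n-1}}\|\xi\|_K^{-N}d\mu(\xi).
\end{equation}
For horizontal $u$, the Steiner symmetrization $S_u$ preserves $V$, and $(S_uL)^\star=L^\star$. The body $L^\star$ is a limit of iterated symmetrals of this kind. Indeed, a minimizer of $\int_K|x|^2dy$ in the closure of these symmetrals is fixed by every $S_u$.

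If $\sigma$ is the image of a finite measure $P$ under a map $X\in L^p(P;\R^n)$, then H\"older duality and Fubini's theorem give
\begin{equation}\label{zon}
Z_\sigma=\Big\{\int gX\,dP:\|g\|_{L^{p'}(P)}\le1\Big\},\qquad
\int_{\R^n_+}h_{Z_\sigma}(\nabla f)^p\,dy=\int\|\xi\|_f^p\,d\sigma .
\end{equation}
If $Z_\sigma$ has interior points, it is smooth and strictly convex, because $L^p$ is. Radial projection, with the appropriate weight, moves $\sigma$ to the boundary of any body without changing the integrals of $p$-homogeneous functions.

The analytic input is the following result. The inequality is from \cite{Na}, with the constant as in \cite[Lemma 1]{DHJM}, and the cases of equality are from \cite[Theorem 1.2]{Ng}.

\begin{theorem}\label{naz}
For every body $K$ and nonzero $f\in\W$,
\[
\tr f^p\le\beta^{1-p}\,V(K)^{-1/\alpha}\int_{\R^n_+}h_K(\nabla f)^p\,dy,
\]
with equality if and only if $f$ is a $K$-bubble.
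\end{theorem}

In \cite{Ng} it is assumed that $f\in L^{p_*}(\R^n_+)$. For an extremal function this is automatic. To see it, put $m=\max\{|f|,h\}$ with $h>0$, and $w=|f|m^{-1/n}$. Varying $f$ in the direction $fm^{-p/n}$ gives $\|\nabla w\|_p^p\le C\int_{\partial\R^n_+}|f|^{p_*-p}w^p$. For small $\varepsilon$, the part of this integral where $|f|<\varepsilon$ is absorbed by H\"older's inequality and \eqref{euc}. The rest is at most $\varepsilon^{-p/n}\tr f^{p_*}$. So $w$ stays bounded in $L^{np/(n-p)}$ as $h\to0$, which is the claim.

A $K$-bubble determines $K$ up to dilation, through its behaviour at infinity. Any two $K$-bubbles differ by a multiple, a dilation and a horizontal translation. If $K$ is a body of revolution, then so is $L_U$ for each $K$-bubble $U$.

For $A$ as in \eqref{G}, let $b=|\det B|^{1/(n-1)}$ and $D_{a,b}=\operatorname{diag}(a,b,\dots,b)$. Then $V(AK)=a^\alpha b^{n-1}V(K)$, and
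\begin{equation}\label{rule}
\begin{gathered}
\tr{f\circ A}^p=b^{p-n}\tr f^p,\qquad L_{f\circ A}=(ab^{n-1})^{1/p}A^{-1}L_f,\\
L_{f\circ A}^\star=(ab^{n-1})^{1/p}D_{a,b}^{-1}L_f^\star .
\end{gathered}
\end{equation}
In particular, unimodular maps preserve $\tr f$ and $L_f^\star$. Also, if $F(D_{a,b}L)=a^{-1}b^{1-p}F(L)$ for all bodies of revolution, then $\tr f^p/F(L_f^\star)$ is unchanged when $f$ is replaced by $cf\circ A$.

\section{Fundamental lemmas}\label{sec:lem}

\begin{definition}
A probability measure on a body $L$ is \emph{optimal} if it maximizes $V(Z_\sigma)$ among such measures. For an optimal $\sigma$ we set $\T(L)=\beta^{1-p}V(Z_\sigma)^{-1/\alpha}$.
\end{definition}

Optimal measures exist by weak compactness. The function $\T$ is nonincreasing and homogeneous of degree $-p$, hence continuous, and $\T(D_{a,b}L)=a^{-1}b^{1-p}\T(L)$. Projecting radially onto $\partial L$ and normalizing, we get
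\begin{equation}\label{Tinf}
\T(L)\le\beta^{1-p}V(Z_\sigma)^{-1/\alpha}\int\|\xi\|_L^p\,d\sigma
\end{equation}
whenever $Z_\sigma$ is a body, with equality if $\sigma$ is optimal. Theorem \ref{naz} and \eqref{zon} give
\begin{equation}\label{fT}
\tr f^p\le\T(L_f),
\end{equation}
and equality forces $f$ to be a $Z_\sigma$-bubble for every $\sigma$ that is optimal for $L_f$. The first lemma shows that \eqref{fT} loses nothing.

\begin{lemma}\label{attain}
All optimal measures for $L$ have the same body $Z_\sigma=Z(L)$. Some $Z(L)$-bubble $U$ satisfies $L\subset L_U$ and $\tr U^p=\T(L)$. If $L$ is invariant under a closed subgroup of $O(n-1)$, then so are $Z(L)$ and some optimal measure.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal, $K=Z_\sigma$ and $\xi\in L$. Put $K_\varepsilon=Z_{(1-\varepsilon)\sigma+\varepsilon\delta_\xi}$ and $U_\varepsilon=\|y+e_1\|_{K_\varepsilon}^{-\beta}$. Theorem \ref{naz} for $U_\varepsilon$ is an equality with $K_\varepsilon$ and an inequality with $K$. Since $V(K_\varepsilon)\le V(K)$, it follows that $\int h_{K_\varepsilon}(\nabla U_\varepsilon)^p\le\int h_K(\nabla U_\varepsilon)^p$. For $\varepsilon>0$ this means
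\[
\|\xi\|_{U_\varepsilon}^p\le\int h_K(\nabla U_\varepsilon)^p\,dy .
\]
As $\varepsilon\to0$ the norms converge, so $\nabla U_\varepsilon\to\nabla U_0$ almost everywhere. As $|\nabla U_\varepsilon|\le C|y+e_1|^{-\alpha}$, the convergence also holds in $L^p$. Thus the multiple $U$ of $U_0$ with $\int h_K(\nabla U)^p=1$ satisfies $L\subset L_U$ and $\tr U^p=\T(L)$.

If $\sigma'$ is also optimal, then $\int\|\xi\|_U^p\,d\sigma'\le1$. So $U$ gives equality in Theorem \ref{naz} for $Z_{\sigma'}$. Hence $Z_{\sigma'}$ is a dilate of $K$ with the same value of $V$, that is, $Z_{\sigma'}=K$. The last assertion follows by averaging $\sigma$ over the subgroup.
\end{proof}

\begin{lemma}\label{steiner}
For every body $L$ we have $\T(L)\le\T(L^\star)$. If equality holds, then $A^{-1}Z(L)$ is a body of revolution for some unimodular $A$.
\end{lemma}

\begin{proof}
Fix a horizontal unit vector $u$, and let $R$ be the reflection in $u^\perp$. By Lemma \ref{attain}, $S_uL$ has an $R$-invariant optimal measure $\sigma$. Let $m(\xi)$ be the $u$-coordinate of the midpoint of $L\cap(\xi+\R u)$. Then $m\circ R=m$, and $\Psi(\xi)=\xi+m(\xi)u$ maps $S_uL$ onto $L$. Let $\sigma'$ be the image of $\sigma$ under $\Psi$, and write $Z=Z_\sigma$ and $Z'=Z_{\sigma'}$.

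Take a point $z+ru=\int g\,\xi\,d\sigma$ of $Z$, with $z\perp u$ and $\|g\|_{p'}\le1$, and put $c=\int gm\,d\sigma$. Using $g$ and $g\circ R$ in \eqref{zon}, we see that both points $z+(c\pm r)u$ lie in $Z'$. Hence $Z\subset S_uZ'$ and $V(Z)\le V(Z')$. This proves $\T(L)\le\T(S_uL)$. Iteration and continuity give $\T(L)\le\T(L^\star)$.

Suppose that equality holds. Then $\T(L)=\T(S_uL)$ for every horizontal $u$, so $Z'=Z(L)$ and $Z=S_uZ'$. Let $g$ be the positive multiple of $|\ip\xi u|^{p-2}\ip\xi u$ with $\|g\|_{p'}=1$. It is odd under $R$, so $z=0$, $c=0$ and $r=h_Z(u)$. The bodies $Z$ and $Z'$ have the same chord on $\R u$, so the point $ru=\int g\Psi\,d\sigma$ lies on $\partial Z'$. If $\theta$ is an outer normal there, then $\ip\theta u>0$ and
\[
\int g\,\ip\theta\Psi\,d\sigma=h_{Z'}(\theta)=\|\ip\theta\Psi\|_{L^p(\sigma)} .
\]
By the equality case of H\"older's inequality, $\ip\theta{\Psi(\xi)}$ is a multiple of $\ip\xi u$ for $\sigma$-almost every $\xi$. Its even part under $R$ therefore vanishes:
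\[
\ip\theta{\xi-\ip\xi uu}+m(\xi)\ip\theta u=0 .
\]
So $\Psi$ agrees $\sigma$-almost everywhere with a linear shear $S$ fixing $u$. Hence $Z(L)=SZ$ is invariant under the linear involution $SRS^{-1}$, whose $(-1)$-eigenspace is $\R u$.

All these involutions preserve the John ellipsoid of $Z(L)$. By the Gram--Schmidt process, this ellipsoid is $A\bo$ for some $A\in G$. Then $A^{-1}Z(L)$ is invariant under every orthogonal reflection with horizontal normal, so it is a body of revolution. Composing $A$ with a suitable $D_{a,b}$ makes it unimodular.
\end{proof}

It remains to compare bodies of revolution. Fix an even probability measure $\kappa\ne\delta_0$ on $[-1,1]$. For a body of revolution $L$, $w>0$ and any $\omega\in\s^{n-2}$, set
\[
M_L(w)=\int\|(sw,\omega)\|_L^p\,d\kappa(s),\quad I(L)=\int_0^\infty M_L^{-\alpha}w^\beta dw,\quad d\nu_L=M_L^{-\alpha-1}w^\beta dw .
\]
The function $M_L$ is nondecreasing and comparable to $(1+w)^p$. So $I(L)<\infty$, and $\nu_L$ is finite with a finite $p$-th moment. Let $d\omega$ be the uniform probability measure on $\s^{n-2}$, and let $\sigma_L$ be the image of $\nu_L\otimes\kappa\otimes d\omega$ under $X(w,s,\omega)=(sw,\omega)$. Then $\int\|\xi\|_L^p\,d\sigma_L=I(L)$.

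\begin{definition}
A function $U$ is \emph{balanced} if $L_U$ is a body of revolution and $U$ is a $Z_{\sigma_{L_U}}$-bubble.
\end{definition}

\begin{lemma}\label{transport}
Let $U$ be balanced, and let $M_0,I_0,\nu_0,\sigma_0$ be the objects associated with $L_U$. Let $L$ be a body of revolution such that $I(L)=I_0$ and $\nu_L$ has the same mass as $\nu_0$. Then $V(Z_{\sigma_L})\ge V(Z_{\sigma_0})$, with equality only if $\sigma_L=\sigma_0$.
\end{lemma}

\begin{proof}
Put $P=\nu_0\otimes\kappa\otimes d\omega$ and write $K=Z_{\sigma_0}=\{(t,x):x\in K^0,\ |t|\le T(x)\}$. For $x$ in the interior of $K^0$, let $\theta=\theta(x)$ be the gradient of $\|\cdot\|_K$ at $(T(x),x)$, and let $g_x=|\ip\theta X|^{p-2}\ip\theta X$. Since $h_K(\theta)=1$, we have
\[
\|g_x\|_{L^{p'}(P)}=1,\qquad (T(x),x)=\nabla h_K(\theta)=\int g_xX\,dP .
\]

We first express $M_0'$ through the functions $g_x$. Write $U=c\|y+e\|_K^{-\beta}$ and use the coordinates $y+e=r(T(x),x)$. Their Jacobian is $r^{n-1}/\theta_1$, and $\nabla U=-c\beta r^{-\alpha}\theta$. Integration in $r$ gives, for $H$ continuous, even and $p$-homogeneous,
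\begin{equation}\label{polar}
\int_{\R^n_+}H(\nabla U)\,dy=C\int_{K^0}H(\theta(x))\,\frac{T(x)^\beta}{\theta_1(x)}\,dx ,
\end{equation}
with $C>0$ independent of $H$. Differentiate $M_0(w)=\iiint|\ip{\nabla U}X|^p\,dy\,d\kappa\,d\omega$ in $w$ and apply \eqref{polar}. The factor $\theta_1$ cancels, and we obtain
\begin{equation}\label{Mprime}
M_0'(w)=pC\int_{K^0}T(x)^\beta\iint s\,g_x(w,s,\omega)\,d\kappa\,d\omega\,dx .
\end{equation}

Let $\psi$ be the increasing $C^1$ diffeomorphism of $(0,\infty)$ that carries $\nu_0$ to $\nu_L$. Then $\sigma_L$ is the image of $P$ under $(s\psi(w),\omega)$. By \eqref{zon}, $Z_{\sigma_L}$ contains the point $(T_\psi(x),x)$, where $T_\psi(x)=\int g_x\,s\psi(w)\,dP$. By symmetry it also contains $(-T_\psi(x),x)$. Convexity of $|t|^\alpha$ and \eqref{Mprime} give
\begin{align*}
V(Z_{\sigma_L})-V(K)&\ge p\int_{K^0}\left(|T_\psi|^\alpha-T^\alpha\right)dx\ge N\int_{K^0}T^\beta(T_\psi-T)\,dx\\
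&=\frac\alpha C\int_0^\infty(\psi(w)-w)M_0'(w)\,d\nu_0(w).
\end{align*}
Fubini's theorem applies because $|g_x|\le C'(1+w)^{p-1}$ and $\psi\in L^p(\nu_0)$.

Now $M_0'\,d\nu_0=-\frac1\alpha w^\beta(M_0^{-\alpha})'dw$, so Tonelli's theorem yields
\[
\int\psi M_0'\,d\nu_0=\int_0^\infty\frac1\alpha\Big(\psi'+\beta\,\frac\psi w\Big)M_0^{-\alpha}w^\beta dw .
\]
In the same way, $\int wM_0'\,d\nu_0=I_0$. With $\rho=M_L(\psi)/M_0$, the transport equation is $\psi'(\psi/w)^\beta=\rho^{\alpha+1}$. The probability measure $d\pi=I_0^{-1}M_0^{-\alpha}w^\beta dw$ satisfies $\int\rho\,d\pi=I(L)/I_0=1$. Since $\alpha=1+\beta$, the arithmetic--geometric mean inequality and Jensen's inequality give
\[
\int\psi M_0'\,d\nu_0\ge I_0\int\rho^{1+1/\alpha}\,d\pi\ge I_0 .
\]
This proves the inequality. Equality forces $\rho=1$ and $\psi'=\psi/w$, hence $\psi(w)=w$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{sec:proof}

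\begin{proof}[Proof of Theorem \ref{t2}]
Inequality \eqref{family} follows from \eqref{fT}, Lemma \ref{steiner} and \eqref{Tinf}.

If equality holds, then $f$ is a $Z(L_f)$-bubble and $\T(L_f)=\T(L_f^\star)$. By Lemma \ref{steiner}, there is a unimodular $A$ such that $g=f\circ A$ is a bubble of a body of revolution. Thus $L_g=L_g^\star=L_f^\star$ and $\tr g=\tr f$. By \eqref{zon}, equality in \eqref{family} now says that $g$ gives equality in Theorem \ref{naz} for $Z_\sigma$. So $g$ is a $Z_\sigma$-bubble. The same identities prove the converse.

For completeness of the family, apply Lemma \ref{attain} to $L=L_f^\star$. It provides an invariant optimal measure, for which the right-hand side of \eqref{family} equals $\T(L)$ after radial projection. It also provides $U$ with $L\subset L_U=L_U^\star$ and $\T(L)=\tr U^p\le F(L_U^\star)\le F(L)$.
\end{proof}

\begin{prop}\label{bal}
If $U$ is balanced, then $\Phi(f)=\tr f^p\,I(L_f^\star)^{1/\alpha}$ attains its maximum exactly at the functions $c\,U\circ A$, with $c\ne0$ and $A$ an affine map of $\R^n_+$ onto itself.
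\end{prop}

\begin{proof}
Replacing $L$ by $D_{a,b}L$ multiplies $I(L)$ by $a^\alpha b^{n-1}$ and the mass of $\nu_L$ by $a^\alpha b^{n-1+p}$. By \eqref{rule}, $\Phi$ is invariant under $f\mapsto cf\circ A$, and we may assume that $L=L_f^\star$ satisfies the hypotheses of Lemma \ref{transport}. That lemma and Theorem \ref{t2} give
\[
\tr f^p\le\beta^{1-p}V(Z_{\sigma_L})^{-1/\alpha}I_0\le\beta^{1-p}V(Z_{\sigma_0})^{-1/\alpha}I_0=\tr U^p .
\]
In the case of equality, $\sigma_L=\sigma_0$, and Theorem \ref{t2} identifies $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $\theta,\xi\in\R^n$ let
\[
k(\theta,\xi)=c_{n,p}\int|s\theta_1\xi_1+\ip{\theta'}{\xi'}|^p\,d\tau(s).
\]
This kernel is symmetric, and $Q_f:=Q_{L_f}=\int k(\nabla f,\cdot)\,dy$. By \eqref{gauss} in the appendix,
\begin{equation}\label{kone}
\int k(\theta,\xi)\,d\mu(\xi)=|\theta|^p .
\end{equation}
Hence $\int Q_f\,d\mu=\|\nabla f\|_p^p$, and Jensen's inequality gives the last inequality in \eqref{main}.

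By \eqref{V} and H\"older's inequality,
\begin{equation}\label{var}
\E(L)^p=V(\bo)^{1/\alpha}\min\Big\{\int_{\R^{n-1}}Q_L(1,v)\phi(v)\,dv:\ \phi\ge0,\ \int\phi^{\frac\alpha{\alpha+1}}=1\Big\},
\end{equation}
and the minimizer is a multiple of $Q_L(1,\cdot)^{-\alpha-1}$. For each $s\neq0$, the function $\|(s,\cdot)\|_{L^\star}$ is the symmetric increasing rearrangement of $\|(s,\cdot)\|_L$. If $\phi^*$ is the symmetric decreasing rearrangement of $\phi$, the Hardy--Littlewood inequality gives $\int Q_L(1,\cdot)\phi\ge\int Q_{L^\star}(1,\cdot)\phi^*$. So $\E(L^\star)\le\E(L)$, which is the middle inequality.

For the first inequality take $\kappa=\tau$. In the coordinates $\xi=(\pm w,\omega)/\sqrt{1+w^2}$, the measure $\mu$ is proportional to $w^\beta(1+w^2)^{-N/2}dw\,d\omega$. So $\E(L)^{-N}$ is a fixed multiple of $I(L)$ for bodies of revolution.

Let $U=|y+e_1|^{-\beta}$. Polar coordinates about $-e_1$ give $\int H(\nabla U)\,dy=\|\nabla U\|_p^p\int H\,d\mu$ for even $p$-homogeneous $H$. By \eqref{kone}, $Q_U(\xi)=\|\nabla U\|_p^p|\xi|^p$. Thus $\E(L_U)=\|\nabla U\|_p$, and $M_0$ is a multiple of $(1+w^2)^{p/2}$. It follows that $h_{Z_{\sigma_0}}(\theta)^p$ is a multiple of $\int k(\theta,\xi)\,d\mu(\xi)=|\theta|^p$. So $U$ is balanced. Since $\tr U^p=\K\E(L_U)^p$, Proposition \ref{bal} gives the first inequality and its cases of equality, and its proof gives the invariance.

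Finally, $Q_{f\circ A}=|\det A|^{-1}Q_f\circ A$ when $A$ is block diagonal, so $\tr f/\E(L_f)$ is invariant under such maps. It remains to consider $f(t,x)=U(t,x+tv)$. The norm $\|\cdot\|_U$ is even in $\xi_1$, so
\[
Q_f(1,z)=\frac{c_{n,p}}2\int\left(\|(s,z+sv)\|_U^p+\|(s,z-sv)\|_U^p\right)d\tau(s).
\]
By strict convexity, this exceeds $Q_U(1,z)$ when $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $\kappa=\frac12(\delta_1+\delta_{-1})$. By \eqref{V}, the integral in the theorem is $V(L_f)=V(L_f^\star)$, which is a fixed multiple of $I(L_f^\star)$. So we must maximize $\Phi$, and by Proposition \ref{bal} it suffices to find a balanced function.

The continuous functional $\T(L)I(L)^{1/\alpha}$ is invariant under the maps $D_{a,b}$. Bodies of revolution with $\|e_1\|_L=\|e_2\|_L=1$ form a compact family, so the functional attains its maximum at some $L$. By \eqref{fT} and Lemma \ref{steiner}, the bubble $U$ that Lemma \ref{attain} associates with $L$ maximizes $\Phi$.

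We claim that every maximizer $U$ for which $L_U$ is a body of revolution is balanced. Define $M_0,I_0,\nu_0,\sigma_0$ from $L_U$. Let $U'$ be a $Z_{\sigma_0}$-bubble with $\tr{U'}=\tr U$, and put $J=\int M_{L_{U'}}d\nu_0$. Theorem \ref{naz} gives $J\le I_0$, with equality only if $U$ is a $Z_{\sigma_0}$-bubble. On the other hand, H\"older's inequality and maximality give
\[
I_0^{\alpha+1}\le J^\alpha I(L_{U'})\le J^\alpha I_0 .
\]
So $J=I_0$, and the claim follows.

If $U=|y+e_1|^{-\beta}$ were extremal, it would be balanced, and $Z_{\sigma_0}$ would be a ball. The radial projection of $\sigma_0$ to $\s^{n-1}$ has density proportional to $|\xi_1|^\beta\|\xi\|_U^{-N-p}$, which is not constant. This is impossible when $p$ is not an even integer, because an even measure $\sigma$ on the sphere is then determined by $Z_\sigma$; see \cite{Ne}.
\end{proof}

\section{Proof of Theorems \ref{t4} and \ref{t5}}\label{sec:proof2}

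Let $\mathcal Cq(\theta)=\int k(\theta,\xi)q(\xi)\,d\mu(\xi)$. We use the following facts from the appendix. The functions in $L^2(\mu)$ that are even, and also even in $\xi_1$, form an orthogonal sum $\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4\oplus\cdots$ of eigenspaces of $\mathcal C$. The space $\mathcal H_0$ consists of the constants, and $\mathcal H_2$ of the quadratic forms that are even in $\xi_1$ and have $\mu$-mean zero. There is $\vartheta=\vartheta(n,p)<1$ such that, if $q$ belongs to this sum and is orthogonal to $\mathcal H_0\oplus\mathcal H_2$, then $\phi=(\alpha+1)\mathcal Cq$ satisfies
\begin{equation}\label{gap}
\begin{gathered}
\frac1p\int\left(|\nabla_S\phi|^2-(N-p)\phi^2\right)d\mu\le\vartheta(\alpha+1)\|q\|^2,\\
\int\left(|\nabla_S\phi|^2+\phi^2\right)d\mu\le C\|q\|^2 .
\end{gathered}
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\mu)$ and $\nabla_S$ is the spherical gradient. In this section $c$ and $C$ depend only on $n$ and $p$.

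\begin{proof}[Proof of Theorem \ref{t4}]
For $A\in G_0$, the quantity $\|\nabla(f\circ A)\|_p^p$ is comparable to $a^{p-1}+a^{-1}\|B\|^p$, with constants depending on $f$. So the minimum exists. Both $\tr f$ and $\E(L_f)$ are $G_0$-invariant, so we assume that $g=f$ and $\|\nabla f\|_p=1$. Put $J=\tr f^p/\K$. We must show that $\E(L_f)^p-J\ge c(1-J)$.

\emph{Step 1: the minimizing position.} Let $m$ be the image of $|\nabla f|^pdy$ under $\nabla f/|\nabla f|$. Differentiate along $A=\exp(\varepsilon H)$, where $H=\operatorname{diag}(h,H')$ and $H'$ is symmetric with trace zero. This gives
\[
\int\left(p\ip{H\theta}\theta-h|\theta|^2\right)dm(\theta)=0 .
\]
These integrands fill $\mathcal H_2$. Since $Q_f=\int k(\theta,\cdot)\,dm(\theta)$ and $\mathcal C\mathcal H_2\subset\mathcal H_2$, the function $q=Q_f-1$ is orthogonal to $\mathcal H_0\oplus\mathcal H_2$.

Moreover, $\theta_1^2$ and $\ip{\theta'}{\xi'}^2$ have the same integrals for $m$ as for $\mu$. As $k(\theta,\xi)\ge c(|\theta_1\xi_1|^p+|\ip{\theta'}{\xi'}|^p)$, we get $Q_f\ge c$ on the sphere. Hence $\E(L_f)\ge c$.

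\emph{Step 2: compactness.} We claim that for each $\varepsilon>0$ there is $\delta>0$ such that $J\ge(1-\delta)\E(L_f)^p$ implies $\|q\|_\infty\le\varepsilon$. Take a sequence $f_i$, normalized as above, with $J_i/\E(L_{f_i})^p\to1$. Then $\bo\subset L_{f_i}$, and $\T(L_{f_i})\ge c$ for large $i$ by \eqref{fT}.

The bodies $L_{f_i}$ are uniformly bounded. Otherwise the uniform measures on $\{e_1,\dots,e_n,\xi_i\}$, with $\xi_i\in L_{f_i}$ unbounded, would make $V(Z_\sigma)$ unbounded. So a subsequence converges to a body $L$ with $\T(L)\ge\K\E(L)^p$. For the bubble $U$ of Lemma \ref{attain},
\[
\tr U^p=\T(L)\ge\K\E(L)^p\ge\K\E(L_U)^p\ge\tr U^p .
\]
Therefore $Q_L=Q_U$, and by Theorem \ref{t1} this function is $|D\xi|^p$ with $D$ block diagonal. With $\ell=\int|D\xi|^2d\mu$, orthogonality to $\mathcal H_2$ gives
\[
\int(|D\xi|^p-\ell^{p/2})(|D\xi|^2-\ell)\,d\mu=0 .
\]
So $Q_L$ is constant on the sphere, and hence equal to $1$. This proves the claim.

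\emph{Step 3: a perturbed norm.} Suppose that $\|q\|_\infty\le\varepsilon$ with $\varepsilon$ small. Taylor's formula gives
\begin{equation}\label{Eexp}
1-\E(L_f)^p\le\Big(\frac{\alpha+1}2+C\varepsilon\Big)\|q\|^2 .
\end{equation}
Let $\phi=(\alpha+1)\mathcal Cq$, and let $K$ be the body with $h_K^p=\mathcal C(1-(\alpha+1)q)=|\theta|^p-\phi$. Then
\[
\int h_K(\nabla f)^p\,dy=\int(1-(\alpha+1)q)\,Q_f\,d\mu=1-(\alpha+1)\|q\|^2 .
\]

By \eqref{gauss} with $r=p-2$, the $C^{1,1}$ norms of $\phi$ and of $h_K-|\theta|$ on $\{\frac12\le|\theta|\le2\}$ are at most $C\varepsilon$. For a unit vector $u$ we have $1/\|u\|_K=\min_{z\perp u}h_K(u+z)$. The minimum is attained where $|z|^2\le C\varepsilon$, and there
\[
h_K(u+z)\ge h_K(u)+\ip{\nabla_Sh_K(u)}z+\tfrac12(1-C\varepsilon)|z|^2 .
\]
So $1/\|u\|_K\ge h_K(u)-\frac12(1+C\varepsilon)|\nabla_Sh_K(u)|^2$. We insert this in \eqref{V} and expand $h_K^N=(1-\phi)^\alpha$. Since $\int\phi\,d\mu=0$, the estimates \eqref{gap} give
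\begin{align*}
\frac{V(K)}{V(\bo)}&\ge1-\frac\alpha{2p}\int\left(|\nabla_S\phi|^2-(N-p)\phi^2\right)d\mu-C\varepsilon\|q\|^2\\
&\ge1-\alpha\Big(\frac{\vartheta(\alpha+1)}2+C\varepsilon\Big)\|q\|^2 .
\end{align*}
Theorem \ref{naz} for $K$ now yields
\begin{equation}\label{Jexp}
1-J\ge\Big(\big(1-\tfrac\vartheta2\big)(\alpha+1)-C\varepsilon\Big)\|q\|^2 .
\end{equation}
Since $\vartheta<1$, we can fix $\varepsilon$ so that \eqref{Eexp} and \eqref{Jexp} imply $1-\E(L_f)^p\le(1-c)(1-J)$. This is \eqref{deficit} when $J\ge(1-\delta)\E(L_f)^p$. In the opposite case, Step 1 gives $\E(L_f)^p-J\ge\delta\E(L_f)^p\ge c\ge c(1-J)$.

Finally, \cite[Theorem 1.1]{MZZ} states that, for $n\ge3$ and $\tr g\ne0$,
\[
\frac{\|\nabla g\|_p}{\tr g}-\K^{-1/p}\ge c\,d^{\max\{2,p\}},\qquad d=\inf_U\frac{\|\nabla(g-U)\|_p}{\|\nabla g\|_p}.
\]
As $d\le1$, this gives $1-J\ge c\,d^{\max\{2,p\}}$, which also holds if $\tr g=0$. Together with \eqref{deficit} and $\E(L_f)\le1$, it proves \eqref{stab}.
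\end{proof}

The next proof applies Riesz's rearrangement inequality to difference quotients, as in \cite{AL,HL}.

\begin{proof}[Proof of Theorem \ref{t5}]
Replace $f$ by $|f|$, and let $\|\cdot\|_{f,-}$ be the gauge of $L_f^-$. It is positive on $\{\xi\ne0:\xi_1\ge0\}$. So the horizontal sections of $L_f^-$ are bounded, and \eqref{var} applies to $L=(L_f^-)^\star$. Note that
\begin{equation}\label{split}
\|\xi\|_f^p=\tfrac12\left(\|\xi\|_{f,-}^p+\|-\xi\|_{f,-}^p\right).
\end{equation}
For sets of revolution, the minimizer in \eqref{var} is symmetric decreasing. So to prove $\E(L_1)\le\E(L_2)$ for two such sets, it suffices to show that $\int_DQ_{L_1}(1,v)\,dv\le\int_DQ_{L_2}(1,v)\,dv$ for all centred balls $D\subset\R^{n-1}$. For each $s\ne0$,
\begin{equation}\label{bath}
\int_D\|(s,v)\|_L^p\,dv=\min_{|E|=|D|}\int_E\|(s,v)\|_{f,-}^p\,dv ,
\end{equation}
where $E$ ranges over bounded measurable sets. The same formula holds for $L_f^\star$ and $\|\cdot\|_f$. Since $\tau$ is even, \eqref{split} gives $\E(L)\le\E(L_f^\star)$.

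Let $F(t,\cdot)$ be the symmetric decreasing rearrangement of $f(t,\cdot)$. Then $F$ is Lipschitz with compact support, and $\tr F=\tr f$. For $a,b\ge0$,
\[
(a-b)_+^p=p(p-1)\iint_{0<r<r'}(r'-r)^{p-2}\,1_{a>r'}(1-1_{b>r})\,dr\,dr' .
\]
Hence, by Riesz's inequality for sets, the integral
\[
\int_E\int_{\R^{n-1}}\big(f(t,x)-f(t+\varepsilon s,x+\varepsilon v)\big)_+^p\,dx\,dv
\]
does not increase when $(f,E)$ is replaced by $(F,D)$. Integrate over $t>0$, divide by $\varepsilon^p$ and let $\varepsilon\to0$. With \eqref{bath} we get $\int_D\|(s,v)\|_{F,-}^p\,dv\le\int_D\|(s,v)\|_L^p\,dv$. As $F$ is even in $x$, \eqref{split} shows that $\|(s,v)\|_{F,-}^p$ and $\|(s,v)\|_F^p$ have the same $\tau$-average. Thus $\E(L_F)\le\E(L)$, and Theorem \ref{t1} for $F$ proves the first inequality.

For the last assertion take $f=\chi(y)\zeta(y_2/\varepsilon)$. Here $\chi\ge0$ is a bump function with $\chi(0)>0$, and $\zeta$ increases smoothly from $0$ to $1$ on $[0,1]$ and is constant on either side. Then $L_f^-$ contains a fixed half-ball $\{|\xi|\le r_0,\ \xi_2\ge0\}$, so $\E(L)$ stays bounded as $\varepsilon\to0$. The body $L_f$ stays bounded and collapses into the hyperplane $\xi_2=0$, so $\E(L_f^\star)\to\infty$.
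\end{proof}

\section{Further comments}\label{sec:comments}

To recover the earlier inequalities, take $\sigma=a\delta_{e_1}+\sigma'$ in Theorem \ref{t2}. Here $\sigma'$ is uniform on the equator and normalized so that $h_{Z_\sigma}(\theta)^p=a|\theta_1|^p+|\theta'|^p$. Then $V(Z_\sigma)^{-1/\alpha}$ is proportional to $a^{-1/p}$, and
\[
\int\|\xi\|_{L_f^\star}^p\,d\sigma=a\min_v\|\partial_tf+\ip v{\tilde\nabla f}\|_p^p+\E_p(f)^p .
\]
Minimizing over $a>0$ gives Nguyen's form of \eqref{dhjm} with its sharp constant. Thus the single inequality $\tr f^p\le\T(L_f^\star)$ contains \eqref{euc}, \eqref{dhjm}, Nguyen's trace inequality and Theorems \ref{t1} and \ref{t3}. By Lemma \ref{attain}, no monotone function of $L_f^\star$ gives a better bound.

Three questions are not settled here. We have no closed formula for the constant in Theorem \ref{t3} when $p\ne2$. Theorem \ref{t4} is proved for $\E(L_f)$, and not for the smaller energy $\E(L_f^\star)$. The constant in Theorem \ref{t5} is sharp by Theorem \ref{t1}, but we have not classified the functions in $\W$ that attain it.

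\section{Appendix}

We first show that, for $r>-1$ and $\theta\ne0$,
\begin{equation}\label{gauss}
\iint|s\theta_1\xi_1+\ip{\theta'}{\xi'}|^r\,d\tau(s)\,d\mu(\xi)=\frac{\Gamma(\frac{r+1}2)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N+r}2)}\,|\theta|^r .
\end{equation}
Let $Y$ be a random vector with density proportional to $|y_1|^\beta e^{-|y|^2/2}$, and let $S$ be independent of $Y$ with law $\tau$. Then $S^2$ has law $\mathrm{Beta}(\frac12,\frac\beta2)$ and $Y_1^2$ has law $\chi^2_{\beta+1}$. So $(SY_1,Y')$ is a standard Gaussian vector. Also, $Y/|Y|$ has law $\mu$ and is independent of $|Y|^2$, whose law is $\chi_N^2$. Computing the $r$-th absolute moment of $\ip\theta{(SY_1,Y')}$ in these two ways gives \eqref{gauss}.

We turn to \eqref{gap}. For even $j$, let $\mathcal H_j$ consist of the homogeneous polynomials of degree $j$ that are even in $\xi_1$ and annihilated by $\Delta+\beta\xi_1^{-1}\partial_1$. These are the invariant $h$-harmonics for the weight $|\xi_1|^\beta$; see \cite[Chapter 7]{DX}. They give the orthogonal decomposition used above, and
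\[
\int|\nabla_S\phi|^2d\mu=\sum_j j(j+N-2)\|\phi_j\|^2,
\]
where $\phi_j$ is the component of $\phi$ in $\mathcal H_j$. By the Funk--Hecke formula for $h$-harmonics \cite{Xu}, $\mathcal C$ acts on $\mathcal H_j$ as multiplication by
\[
\gamma_j=\mathrm{const}\int_{-1}^1|r|^p\,\frac{C_j^{(N-2)/2}(r)}{C_j^{(N-2)/2}(1)}\,(1-r^2)^{\frac{N-3}2}dr ,
\]
where $C_j^{(N-2)/2}$ is the Gegenbauer polynomial. From \eqref{kone} and Rodrigues' formula,
\[
\gamma_0=1,\qquad\gamma_{j+2}=\frac{p-j}{N+p+j}\,\gamma_j .
\]

Put
\[
\Theta_j=\frac{\gamma_j^2}p\big(j(j+N-2)-N+p\big)=\frac{\gamma_j^2}p\big((j-1)(j+N-1)+p-1\big).
\]
Then $\Theta_2=1/(\alpha+1)$, and for $j\ge2$
\[
\Theta_{j+2}\le\Big(\frac{p-j}{N+p+j}\Big)^2\frac{(j+1)(j+N+1)}{(j-1)(j+N-1)}\,\Theta_j .
\]
The factor in front of $\Theta_j$ is less than $1$. If $j\ge p$, it is at most $\frac{(j-1)(j+1)}{(j+N-1)(j+N+1)}$. If $2\le j<p$, it is at most $\frac{3(p-2)^2(p+3)}{4(p+1)^3}$, because $N>p$. So $\Theta_j\le\vartheta/(\alpha+1)$ for $j\ge4$, where $\vartheta=\Theta_4/\Theta_2<1$.

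The left-hand side of the first inequality in \eqref{gap} equals $(\alpha+1)^2\sum_{j\ge4}\Theta_j\|q_j\|^2$, which proves that inequality. The second follows from $\gamma_j^2(1+j(j+N-2))\le C\Theta_j$.

\end{document}
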